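\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Palm equivalence versus number rigidity]{Palm equivalence versus number rigidity for Bergman determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
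Bufetov, Fan and Qiu proved that the determinantal point process of a weighted Bergman space $A^2(U,\omega)$ is equivalent to all its reduced Palm measures if $U\subset\C^d$ carries a non-constant bounded holomorphic function. They asked whether the process is number rigid otherwise. We replace their hypothesis by a necessary and sufficient one: for every domain and every weight, the equivalence holds exactly when the process is not number rigid. Palm measures of equal order are always equivalent, and the process is always quasi-invariant under compactly supported diffeomorphisms. These results hold for all real-analytic projection kernels. We also answer the question in the negative. A pseudoconvex domain gives a rigid process for every weight if and only if it is planar with countable complement, and in the plane there is a counterexample with $\omega\equiv1$.
\end{abstract}

\maketitle

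\section{Introduction}

\subsection{Formulation of the main results}
Can one tell, from a single sample of a point process, that a particle has been taken out of it? We show that for Bergman determinantal processes only the two extreme answers occur, and we determine which answers a given pseudoconvex domain allows.

A \emph{weight} on a domain $E\subset\R^n$ is a positive, locally integrable Borel function $\omega$ that is locally essentially bounded away from zero. We write $V$ for the Lebesgue measure and $d\mu=\omega\,dV$. For a domain $U\subset\C^d$, let $A^2(U,\omega)$ be the space of holomorphic functions in $L^2(U,\mu)$, always assumed non-zero. Let $K_\omega$ be the orthogonal projection onto it and $\PP_{K_\omega}$ the corresponding determinantal point process.

A point process is \emph{number rigid} if the number of its particles in any relatively compact Borel set is almost surely determined by the configuration outside that set. We call a process \emph{Palm equivalent} if it is mutually absolutely continuous with each of its reduced Palm measures, of every order. The main theorem of Bufetov, Fan and Qiu \cite[Theorem 1.1]{BFQ} is the implication
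\begin{equation}\label{bfq}
H^\infty(U)\ne\C\quad\Longrightarrow\quad \PP_{K_\omega}\text{ is Palm equivalent}.
\end{equation}

Our first result makes no assumption on $U$ or $\omega$, and does not need a complex structure. An \emph{analytic projection} is an orthogonal projection in $L^2(E,\omega\,dV)$, for a domain $E\subset \R^n$ and a weight $\omega$, whose kernel is real-analytic on $E\times E$. Every $K_\omega$ is an analytic projection.

\begin{theorem}\label{thm-dich}
Let $K$ be an analytic projection.
\begin{enumerate}
\item[(i)] Any two reduced Palm measures of $\PP_K$ of the same order are equivalent, and $\PP_K$ is quasi-invariant under compactly supported diffeomorphisms of $E$.
\item[(ii)] If $\PP_K$ is not number rigid, then it is Palm equivalent.
\item[(iii)] If $\PP_K$ is number rigid, then its reduced Palm measures of different orders, including $\PP_K$ itself, are mutually singular.
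\end{enumerate}
\end{theorem}

It is asked in \cite[\S1.3]{BFQ} whether $H^\infty(U)=\C$ forces $\PP_{K_\omega}$ to be number rigid. The answer is negative in every dimension.

\begin{theorem}\label{thm-class}
Let $U\subset\C^d$ be a domain.
\begin{enumerate}
\item[(a)] If $d=1$ and $\C\setminus U$ is at most countable, then $\PP_{K_\omega}$ is number rigid for every weight $\omega$.
\item[(b)] If $d=1$ and $\C\setminus U$ is uncountable, or if $d\ge2$ and $U$ is pseudoconvex, then $\PP_{K_\omega}$ is Palm equivalent for some weight $\omega$.
\item[(c)] If $H^\infty(U)=\C$, then $A^2(U,\omega)=\C$ for some weight $\omega$. The process $\PP_{K_\omega}$ then has one particle and is number rigid.
\end{enumerate}
\end{theorem}

Together with \eqref{bfq}, this classifies the pseudoconvex domains, and in particular all planar domains. If $H^\infty(U)\neq\C$, every weight gives Palm equivalence. If $U$ is planar with countable complement, every weight gives rigidity. On every other pseudoconvex domain, such as $\C^d$ with $d\geq 2$, both occur.

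A counterexample does not require a specially chosen weight.

\begin{theorem}\label{thm-cantor}
Let
\[
F_*=\Big\{\sum_{n\ge0}\varepsilon_n e^{-20(3/2)^n}:\ \varepsilon_n\in\{0,1\}\Big\},\qquad U=\C\setminus F_*,\qquad\omega\equiv1 .
\]
Then $H^\infty(U)=\C$, and $\PP_{K_\omega}$ is Palm equivalent.
\end{theorem}

\subsection{Examples of analytic projections}

\begin{example}
Theorem \ref{thm-dich} applies to the Fock space $A^2(\C^d,e^{-|z|^2})$ in every dimension. It also applies to the space of functions in $L^2(\R^n)$ whose Fourier transform is supported in a given bounded set.
\end{example}

\begin{example}
The projection onto any closed subspace of $A^2(U,\omega)$, or of the polyanalytic space $A^2_q(D,\omega)$ of \cite[Theorem 1.2]{BFQ}, is analytic. The subspace need not be an $H^\infty$-module. Infinite-dimensional subspaces of $A^2(\D)$ with rigid processes were found by Qiu and Wang \cite{QW}.
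\end{example}

\subsection{Historical remarks}
Before \cite{BFQ}, Palm equivalence on the disk was proved by Holroyd and Soo \cite{HS} for $\omega\equiv1$, and by Bufetov and Qiu \cite{BQ} for a class of weights. On the plane, Ghosh and Peres \cite{GP} proved rigidity of the Ginibre process, and Osada and Shirai \cite{OS} proved equivalence of its Palm measures of equal order. Both results were extended in \cite{BQ} to weights $e^{-2\psi}$ with $\Delta\psi$ between two positive constants; see also \cite{GK} for rigidity criteria. Theorems \ref{thm-dich}(i) and \ref{thm-class}(a) remove all such conditions. For integrable kernels on the line, Theorem \ref{thm-dich}(i) is due to Bufetov \cite{Buf}. Part (iii) is essentially known \cite{BQ,Gh} and is included for completeness. Ghosh \cite{Gh} also derives equivalence of Palm measures from hypotheses on the conditional measures.

Two questions are not settled here. We do not decide which of the alternatives (ii) and (iii) holds for the Gaussian weight on $\C^d$, $d\ge2$. We also do not know whether pseudoconvexity can be dropped from Theorem \ref{thm-class}(b).

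\subsection{Outline of the proofs}
In \S\ref{sec-stab} we show that number rigidity survives Hilbert--Schmidt perturbations of the projection. We use the link between determinantal processes and quasi-free states \cite{LM}, which Olshanski \cite{Ol} applied to the equivalence of discrete determinantal measures.

Theorem \ref{thm-dich} is proved in \S\ref{sec-dich}. As in \cite{BFQ}, the tools are monotone couplings and the analyticity of conditional kernels. The module argument of \cite{BFQ} is replaced by a zero-one law. It shows that the set of possible changes in the number of particles is deterministic, and hence equal to $\Z$ unless the process is rigid.

Theorem \ref{thm-class}(a) follows in \S\ref{sec-count} from a variance bound that holds for all planar Bergman kernels. For Theorem \ref{thm-cantor} we approximate the Bergman space, in \S\ref{sec-cantor}, by a space of flows on the binary tree. The resulting process is a variant of the complement of a wired spanning forest. Heicklen and Lyons \cite{HL} showed that such forests can be tolerant on trees; we give a separate second moment proof for our variant. The remaining weights are constructed in \S\ref{sec-weights}.

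\section{Preliminaries}

\subsection{Notation}
Let $E$ be a locally compact Polish space with a Radon measure $\mu$. A configuration is an integer-valued Radon measure on $E$. We write $\#_B$ for the number of particles in $B$, and $\F(W)$ for the $\sigma$-algebra generated by the configuration in $W$. The law of the configuration in $B$, given that it agrees with $X$ outside $B$, is $\PP(\cdot\,|X,B^c)$. It suffices to check number rigidity on an exhausting sequence of relatively compact open sets.

A locally trace class positive contraction $K$ in $L^2(E,\mu)$ determines a unique point process $\PP_K$ with correlation functions $\det[K(x_i,x_j)]$; see \cite{HKPV,ST}. If $K$ is a projection and $\psi$ is real, bounded and compactly supported, then the variance of $\sum_{x\in X}\psi(x)$ is
\begin{equation}\label{var}
\mathcal E(\psi):=\frac12\iint|\psi(x)-\psi(y)|^2|K(x,y)|^2\,d\mu(x)\,d\mu(y).
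\end{equation}

We abbreviate Hilbert--Schmidt to HS. A linear map $S$ from a Hilbert space to functions on $E$ is HS if $|Sf(x)|\le\Phi(x)\|f\|$ for some $\Phi\in L^2(\mu)$. This criterion is used without further mention.

\subsection{Palm measures and monotone coupling}\label{sec-coupling}
Let $K$ be an analytic projection. The reduced Palm measure $\PP_K^\pp$ of order $\ell$ is defined for each tuple $\pp=(p_1,\dots,p_\ell)$ with $\det[K(p_i,p_j)]>0$. By \cite{ST} it is $\PP_{K^\pp}$, where $K^\pp$ projects onto the functions in the range of $K$ that vanish at $p_1,\dots,p_\ell$. This is again an analytic projection, and $K-K^\pp$ has rank $\ell$. We regard $\PP_K$ as the Palm measure of order $0$.

M\o ller and O'Reilly \cite{MO} proved that a sample of $\PP_K^p$ can be obtained by removing at most one point from a sample of $\PP_K$. The removal has probability $K(p,p)^{-1}\int|K(p,y)|^2d\mu(y)$, which is $1$ for a projection. By iteration, there are coupled random configurations with
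\begin{equation}\label{coupling}
X\sim\PP_K,\qquad Y\sim\PP_K^\pp,\qquad Y\subset X,\qquad\#(X\setminus Y)=\ell\quad\text{almost surely.}
\end{equation}

\subsection{Conditional measures}
Let $B$ be relatively compact. Bufetov, Qiu and Shamov \cite{BQS} proved that almost surely $\PP_K(\cdot\,|X,B^c)$ is determinantal, with a trace class positive contraction $K^{[X,B^c]}$ in $L^2(B,\mu)$ as its kernel. They obtain this kernel as the limit of a bounded martingale starting from $\chi_BK\chi_B$, so that
\begin{equation}\label{mean}
\E\langle K^{[X,B^c]}g,g\rangle=\langle Kg,g\rangle,\qquad g\in L^2(B,\mu).
\end{equation}

We also use \cite[Theorem 7]{HKPV}. If $T=\sum_j\lambda_j\phi_j\otimes\overline{\phi_j}$ is the spectral decomposition of a trace class positive contraction, then $\PP_T$ can be sampled as follows. Select each index $j$ independently with probability $\lambda_j$, then sample the process of the projection onto the span of the selected $\phi_j$.

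\subsection{Quasi-free states}
The CAR algebra of $L^2(E,\mu)$ is the $C^*$-algebra generated by elements $a(f)$, antilinear in $f$, with $\{a(f),a(g)\}=0$ and $\{a(f)^*,a(g)\}=\langle f,g\rangle$. A projection $K$ defines the state
\begin{equation}\label{wick}
\varphi_K\big(a(f_m)^*\cdots a(f_1)^*a(g_1)\cdots a(g_n)\big)=\delta_{mn}\det[\langle Kf_i,g_j\rangle].
\end{equation}
Its GNS representation is irreducible. If the difference of two projections is HS, then their representations are unitarily equivalent. For both facts see Powers and St\o rmer \cite{PS}.

\section{Stability of number rigidity}\label{sec-stab}

In this section $K$, $K'$ and $P$ are locally trace class orthogonal projections in $L^2(E,\mu)$.

\begin{proposition}\label{prop-stab}
If $\PP_K$ is number rigid and $K-K'$ is HS, then $\PP_{K'}$ is number rigid.
\end{proposition}

\begin{corollary}\label{cor-summand}
Let $W\subset E$ be a Borel set and let the range of $P$ lie in $L^2(W,\mu)$. Suppose that $(\chi_W-P)K$ and $(1-K)P$ are HS. If $\PP_P$ is not number rigid, then neither is $\PP_K$.
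\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor-summand}]
The operator $\chi_WK-P=(\chi_W-P)K-P(1-K)$ is HS, and hence so is $\chi_WK\chi_{W^c}$. Put $T=\chi_{W^c}K\chi_{W^c}$. Then $T-T^2=\chi_{W^c}K\chi_WK\chi_{W^c}$ is trace class. The spectral projection $P'=\chi_{[1/2,1]}(T)$ satisfies $P'\le2T$ and $|T-P'|\le2(T-T^2)$. So $P'$ is locally trace class, and $K-(P+P')$ is HS.

If $\PP_K$ is rigid, then so is $\PP_{P+P'}$. This process is the union of independent samples of $\PP_P$ on $W$ and of $\PP_{P'}$ on $W^c$. Apply its rigidity to subsets of $W$, and fix the second sample by Fubini's theorem. It follows that $\PP_P$ is rigid.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-stab}]
The states $\varphi_K$ and $\varphi_{K'}$ are given by unit vectors $\Omega$ and $\Omega'$ in one irreducible representation, in which we work.

We first recall the number operators; cf.\ \cite{LM}. For a relatively compact $B$ and an orthonormal basis $(e_j)$ of $L^2(B,\mu)$, let $N_B=\sum_ja(e_j)^*a(e_j)$. The terms are commuting projections. The spectral projection on which their sum is finite commutes with every $a(f)$. It fixes $\Omega$ because $\tr(\chi_BK\chi_B)<\infty$, so it is the identity. Thus $N_B$ is self-adjoint, and
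\[
e^{itN_B}a(f)^*e^{-itN_B}=a(e^{it\chi_B}f)^* .
\]
By irreducibility, this relation and the mean value $\tr(\chi_BK\chi_B)$ in $\Omega$ determine $N_B$. Hence the operators $N_B$ do not depend on the bases, are additive in $B$, and commute. For a partition $B=\bigsqcup_k B_k$, expand $e^{itN_B}=\prod_j\big(1+(e^{it}-1)a(e_j)^*a(e_j)\big)$ on each $B_k$ and use \eqref{wick}. This gives
\[
\langle e^{i\sum t_kN_{B_k}}\Omega,\Omega\rangle=\det\Big(1+\sum_k(e^{it_k}-1)\chi_{B_k}K\chi_B\Big).
\]
So the joint distribution of the $N_B$ in $\Omega$ is that of the $\#_B$ under $\PP_K$. The same holds for $\Omega'$ and $\PP_{K'}$.

The automorphisms $a(f)^*\mapsto e^{it}a(f)^*$ preserve both states. They are implemented by a $2\pi$-periodic unitary group fixing $\Omega$. By irreducibility this group multiplies $\Omega'$ by $e^{ikt}$, for some $k\in\Z$. Give the elements $a(f)^*$ degree $1$ and the elements $a(f)$ degree $-1$. Fix a relatively compact $B$ and $\varepsilon>0$. Since $\Omega$ is cyclic, there are a relatively compact $C\supset B$ and a polynomial $A$ in the $a(f),a(f)^*$ with $f\in L^2(C,\mu)$ such that $\|A\Omega-\Omega'\|<\varepsilon$. Projecting onto the eigenspace of $\Omega'$, we may take $A$ homogeneous of degree $k$.

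Since $\PP_K$ is rigid, there are finitely many relatively compact sets $C_i\subset C^c$ and an integer-valued function $G$ of the $N_{C_i}$ with
\[
\|A\|\cdot\|\mathbf 1(N_C\ne G)\Omega\|<\varepsilon .
\]
The operator $A$ commutes with the $N_{C_i}$ and raises $N_C$ by $k$. Therefore
\[
\mathbf 1(N_C\ne G+k)A=A\,\mathbf 1(N_C\ne G),\qquad\text{and}\qquad\|\mathbf 1(N_C\ne G+k)\Omega'\|<2\varepsilon.
\]
Under $\PP_{K'}$, the variable $\#_B$ thus equals the $\F(B^c)$-measurable variable $G+k-\#_{C\setminus B}$ with probability at least $1-4\varepsilon^2$. Now let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm-dich}}\label{sec-dich}

\subsection{Reduction to two lemmas}
Fix connected open sets $B_1\Subset B_2\Subset\cdots$ exhausting $E$, and put
\[
\tau_n(X)=\big(X|_{B_n^c},\ \#_{B_n}(X)\big).
\]
Write $X\approx X'$ if $\tau_n(X)=\tau_n(X')$ for large $n$, that is, if $X'$ is obtained from $X$ by moving finitely many particles. Let $K$ be an analytic projection.

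\begin{lemma}\label{lem-01}
Every $\approx$-invariant Borel set has $\PP_K$-probability $0$ or $1$.
\end{lemma}

\begin{lemma}\label{lem-leb}
Let $B\Subset E$ be open and connected. For $\PP_K$-almost every $X$, the integers $m$ with $\PP_K(\#_B=m|X,B^c)>0$ form an interval. For each such $m$, the measure $\PP_K(\cdot\,|X,B^c)$ restricted to $\{\#_B=m\}$ is equivalent to the image of the Lebesgue measure on $B^m$.
\end{lemma}

We derive the theorem first, and prove the lemmas in \S\ref{sec-01} and \S\ref{sec-leb}. Fix Borel versions of the conditional measures, depending only on the exterior configuration, and set
\[
I(X)=\big\{k\in\Z:\ \PP_K\big(\#_{B_n}=\#_{B_n}(X)+k\,\big|\,X,B_n^c\big)>0\text{ for all large }n\big\}.
\]
This set is $\approx$-invariant. By Lemma \ref{lem-01} it is almost surely equal to a deterministic set $I_K$. Clearly $0\in I_K$.

\medskip
\noindent\textbf{Claim A.} \emph{If $\PP_K$ is not number rigid, then $I_K=\Z$.}

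For some $n$, the conditional law of $\#_{B_n}$ is non-degenerate with positive probability. By Lemma \ref{lem-leb} it then charges two consecutive integers. Let $X$ and $X'$ have law $\PP_K$, agree outside $B_n$, and be conditionally independent in $B_n$. With positive probability $\#_{B_n}(X')=\#_{B_n}(X)+1$, and on this event $I(X')=I(X)-1$. Hence $I_K=I_K-1$, which proves the claim.

\medskip
\noindent\textbf{Claim B.} \emph{Let $K'$ be another analytic projection and let $k\in I_K$. Suppose that $X\sim\PP_K$ and $X'\sim\PP_{K'}$ are coupled so that, almost surely, $\tau_n(X')=(X|_{B_n^c},\#_{B_n}(X)+k)$ for all large $n$. Then $\PP_{K'}\ll\PP_K$.}

Let $\PP_K(A)=0$. Let $A_n$ be the set of pairs $(Z,m)$, with $Z$ a configuration in $B_n^c$, such that
\[
\{x\in B_n^m:\ Z\cup\{x_1,\dots,x_m\}\in A\}
\]
has positive Lebesgue measure. For $m=0$ this means $Z\in A$. By Lemma \ref{lem-leb} for $K$, almost surely $(X|_{B_n^c},m)\notin A_n$ for every $m$ of positive conditional probability. As $k\in I(X)$, almost surely $\tau_n(X')\notin A_n$ for all large $n$. Lemma \ref{lem-leb} for $K'$ now gives
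\[
\PP_{K'}(A)\le\PP_{K'}(\tau_n\in A_n)\longrightarrow0 .
\]

\medskip
Let $\pp$ and $\pp'$ have orders $\ell$ and $\ell'$. Glue their couplings \eqref{coupling} along $\PP_K$. This couples $\PP_K^\pp$ and $\PP_K^{\pp'}$ as in Claim B, with $k=\ell-\ell'$. If $\ell=\ell'$, we obtain $\PP_K^{\pp'}\ll\PP_K^\pp$, and equivalence follows by symmetry. A diffeomorphism supported in $B_n$ preserves $\tau_n$ and the Lebesgue null sets of each $B_n^m$. By Lemma \ref{lem-leb} it preserves the null sets of $\PP_K$. This proves (i).

If $\PP_K$ is not rigid, then by Proposition \ref{prop-stab} no $\PP_K^\pp$ is rigid. Claims A and B give $\PP_K^{\pp'}\ll\PP_K^\pp$ for all orders $\ell,\ell'\geq 0$. This proves (ii).

If $\PP_K$ is rigid, write $\#_{B_n}(X)=g_n(X|_{B_n^c})$ almost surely, with $g_n$ Borel. By \eqref{coupling}, $\#_{B_n}(Y)-g_n(Y|_{B_n^c})\to-\ell$ for $\PP_K^\pp$-almost every $Y$. This proves (iii).\qed

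\subsection{Proof of Lemma \ref{lem-01}}\label{sec-01}
Let $A$ be invariant, with $\PP_K(A)>0$. In the coupling \eqref{coupling} we have $Y\cup\pp\approx X$, so $\PP_K^\pp(Y\cup\pp\in A)=\PP_K(A)$. Let $\rho_\ell$ be the $\ell$-th correlation measure of $\PP_K$, and let $u\ge0$ be a Borel function on $E^\ell$. The defining property of Palm measures gives
\[
\E\Big[\mathbf 1_A(X)\sum_{\substack{p_1,\dots,p_\ell\in X\\\text{distinct}}}u(\pp)\Big]=\int u(\pp)\,\PP_K^\pp(Y\cup\pp\in A)\,d\rho_\ell(\pp)=\PP_K(A)\int u\,d\rho_\ell .
\]
So $\PP_K(\cdot\,|A)$ has the same correlation measures as $\PP_K$. It therefore equals $\PP_K$, and $\PP_K(A)=1$.\qed

\subsection{Proof of Lemma \ref{lem-leb}}\label{sec-leb}
Let $K^{[X,B^c]}=\sum_j\lambda_j\phi_j\otimes\overline{\phi_j}$ be the spectral decomposition, with $\lambda_j\in(0,1]$. We show that the $\phi_j$ are almost surely real-analytic in $B$. In \cite{BFQ} this is proved for Bergman kernels and left open for general real-analytic ones.

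Take a ball $B'\Subset B$. Choose an orthonormal basis $(\psi_m)$ of $L^2(B',dV)$ consisting of test functions whose span is dense in $C_c^\infty(B')$. For a multi-index $\alpha$, the function $g=\omega^{-1}\partial^\alpha\psi_m$ lies in $L^2(B,\mu)$. Apply \eqref{mean} to it, integrate by parts, and sum over $m$. By Mercer's theorem and the analyticity of $K$,
\[
\E\sum_j\lambda_j\|\partial^\alpha\phi_j\|^2_{L^2(B',dV)}=\int_{B'}(\partial_x^\alpha\partial_y^\alpha K)(x,x)\,dV(x)\le C^{|\alpha|+1}(\alpha!)^2 .
\]
Here $\partial^\alpha\phi_j$ is a distribution, and its norm is infinite unless it lies in $L^2$. It follows that, almost surely,
\[
\sum_\alpha\sum_j\frac{\lambda_j\|\partial^\alpha\phi_j\|^2_{L^2(B',dV)}}{(2C)^{|\alpha|}(\alpha!)^2}<\infty .
\]
By the Sobolev embedding, every $\phi_j$ is then real-analytic in $B'$. Countably many such balls cover $B$.

Now apply \cite[Theorem 7]{HKPV}. Conditionally, $\#_B$ is a sum of independent Bernoulli variables, so its support is an interval. On $\{\#_B=m\}$ the conditional law is a countable mixture of measures with densities $\frac1{m!}|\det[\phi_{j_a}(x_b)]|^2\prod_b\omega(x_b)$. Each determinant is real-analytic and not identically zero on the connected set $B^m$. So each density is positive almost everywhere.\qed

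\section{Proof of Theorem \ref{thm-class}(a)}\label{sec-count}

Let $\sigma(z,w)=|z-w|(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}$ be the chordal distance on the Riemann sphere $\widehat\C$. The next estimate is a planar counterpart of the bounds for orthogonal polynomial ensembles on the line; cf.\ \cite[Proposition 5.1]{BD}.

\begin{proposition}\label{prop-univ}
For every domain $U\subset\C$, every weight $\omega$ and every M\"obius map $m$,
\[
\iint\sigma(m(z),m(w))^2\,|K_\omega(z,w)|^2\,d\mu(z)\,d\mu(w)\le1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-class}(a)]
Fix $B\Subset U$ and $\delta>0$. Fix also a Lipschitz function $\phi:\widehat\C\to[0,1]$ equal to $1$ near $0$ and to $0$ for $|z|\ge1$. Enumerate the compact set $\widehat\C\setminus U$ as $\xi_1,\xi_2,\dots$, and choose M\"obius maps $m_j$ with $m_j(\xi_j)=0$.

For fixed $j$, the functions $\phi_n=\phi(nm_j)$ equal $1$ near $\xi_j$, and vanish on any given compact subset of $U$ for large $n$. By Proposition \ref{prop-univ}, the differences $\phi_n(z)-\phi_n(w)$ are bounded in $L^2(|K_\omega|^2d\mu\,d\mu)$. Since they tend to zero pointwise, they tend to zero weakly. By Mazur's lemma, some finite convex combination $\psi_j$ of the $\phi_n$ vanishes on $B$ and has $\mathcal E(\psi_j)^{1/2}\le2^{-j}\delta$. It still equals $1$ near $\xi_j$.

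By compactness, for some $J$ the function $\psi=\max(0,1-\psi_1-\dots-\psi_J)$ has compact support in $U$. It equals $1$ on $B$, and $\mathcal E(\psi)\le\delta^2$. We conclude as in Ghosh and Peres \cite{GP}. By \eqref{var}, the variable $\#_B$ is within $\delta$ in $L^2$ of the $\F(B^c)$-measurable variable $\E\sum_{x\in X}\psi(x)-\sum_{x\in X\setminus B}\psi(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-univ}]
Write $m(z)=(\alpha z+\beta)/(\gamma z+\delta)$. Let $\Theta(z)$ be the orthogonal projection of $\C^2$ onto the line through $(\gamma z+\delta,\alpha z+\beta)$. Then $\|\Theta(z)-\Theta(w)\|_{HS}^2=2\sigma(m(z),m(w))^2$. Let $\Theta$ act on $L^2(U,\mu)\otimes\C^2$ by multiplication. We must show that
\begin{equation}\label{comm}
\|[\Theta,K\otimes1]\|_{HS}^2\le2
\end{equation}
for $K=K_\omega$.

Suppose first that $K$ projects onto an $N$-dimensional space
\begin{equation}\label{rational}
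\{\chi_C\,g/q:\ g\text{ a polynomial of degree}<N\},
\end{equation}
where $C\subset U$ is compact with non-empty interior and $q$ is a polynomial without zeros in $C$. The positive contraction $T=(K\otimes1)\Theta(K\otimes1)$ has trace $N$, because $\tr\Theta(z)=1$. It fixes the vectors $(\gamma z+\delta,\alpha z+\beta)\chi_Cg/q$ with $\deg g<N-1$. So $N-1$ of its eigenvalues equal $1$, and the others sum to $1$. The left side of \eqref{comm} equals $2\tr(T-T^2)$, which is therefore at most $2$.

Now exhaust $U$ by compact sets $C_n$. By Runge's theorem, some space \eqref{rational} with $C=C_n$ approximates the first $n$ vectors of an orthonormal basis of $A^2(U,\omega)$ to within $1/n$ in $L^2(C_n,\mu)$. Let $K_n$ be the projection onto this space. Then $K_nf\to f$ for $f\in A^2(U,\omega)$. For any $f$, every weak limit point of $K_nf$ is holomorphic in $U$, by Montel's theorem. Hence $\|K_nf\|^2=\langle K_nf,f\rangle\to0$ for $f\perp A^2(U,\omega)$. So $K_n\to K_\omega$ strongly, and \eqref{comm} passes to the limit by lower semicontinuity.
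\end{proof}

\section{Proof of Theorem \ref{thm-cantor}}\label{sec-cantor}

\subsection{Cantor schemes}
Put $b=3/2$. We regard finite binary words as vertices of a tree with root $\varnothing$, and write $|v|$ for the length of $v$. Constants implied by $\lesssim$ and $\asymp$ do not depend on the vertex.

A \emph{Cantor scheme} consists of open disks $D_v=D(c_v,s_v)$ and numbers $\kappa_v\in(0,1]$ with the following properties. Setting $r_v=|c_{v1}-c_v|>0$ and $M_v=\log(s_v/r_v)$, we require, for $i=0,1$,
\[
c_{v0}=c_v,\qquad s_{vi}=8^{-|v|-1}r_v,\qquad M_v\ge3,\qquad\kappa_{vi}\le\kappa_v,\qquad\kappa_vM_v\asymp b^{|v|}.
\]
The disks $D_{v0}$ and $D_{v1}$ have disjoint closures, contained in $D(c_v,2r_v)$. Define
\[
F'=\bigcap_n\bigcup_{|v|=n}\overline{D_v},\qquad U'=\C\setminus F',\qquad\Pi_v=D_v\setminus(D_{v0}\cup D_{v1}),\qquad W=\bigcup_v\Pi_v .
\]
The set $F'$ is a Cantor set. The \emph{cells} $\Pi_v$ are relatively compact in $U'$ and form a locally finite family there. Let $\omega'=\kappa_v$ on $\Pi_v$, and $\omega'=1$ outside $D_\varnothing$. In this section $d\mu=\omega'dV$, and $K=K_{\omega'}$ is the Bergman projection of $U'$.

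\begin{proposition}\label{prop-scheme}
For every Cantor scheme, $\PP_K$ is not number rigid.
\end{proposition}

To deduce Theorem \ref{thm-cantor}, take $c_\varnothing=0$, $s_\varnothing=1$, $c_{v1}=c_v+\exp(-20b^{|v|})$ and $\kappa_v=1$. Then $M_\varnothing=20$, and for $|v|=n+1$ we have
\[
M_v=10b^n-(n+1)\log8\in[7b^n,10b^n].
\]
This is a Cantor scheme with $F'=F_*$ and $\omega'\equiv1$. The process is Palm equivalent by Proposition \ref{prop-scheme} and Theorem \ref{thm-dich}(ii). Since $F_*$ has zero length, $H^\infty(U')=\C$ by Painlev\'e's theorem.

\subsection{The space of flows}
A \emph{flow} is a family of complex numbers with $\theta_v=\theta_{v0}+\theta_{v1}$. To a flow we associate the function
\[
h_\theta(z)=\frac{\theta_{v0}}{z-c_{v0}}+\frac{\theta_{v1}}{z-c_{v1}}\quad(z\in\Pi_v),\qquad h_\theta=0\text{ outside }W.
\]
Let $Q_v(\theta_{v0},\theta_{v1})=\int_{\Pi_v}|h_\theta|^2d\mu$. On $\Pi_v$ we have $h_\theta=\theta_v/(z-c_v)+\theta_{v1}g_v$, where
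\begin{equation}\label{gv}
g_v(z)=\frac1{z-c_{v1}}-\frac1{z-c_v},\qquad|g_v(z)|\le\frac{2r_v}{|z-c_v|^2}\quad\text{for }|z-c_v|\ge2r_v .
\end{equation}
The two terms are orthogonal on the annulus $2r_v<|z-c_v|<s_v$, which lies in $\Pi_v$. Integration in polar coordinates gives
\begin{equation}\label{Q}
b^{|v|}|x+y|^2\lesssim Q_v(x,y)\lesssim b^{|v|}(|x|^2+|y|^2),\qquad Q_v(1,-1)\lesssim|v|+1 .
\end{equation}
Thus $\|h_\theta\|^2\asymp\sum_vb^{|v|}|\theta_v|^2$, and the $h_\theta$ of finite norm form a closed subspace of $L^2(W,\mu)$. Let $P$ be the projection onto it. It is locally of finite rank. By Corollary \ref{cor-summand}, Proposition \ref{prop-scheme} follows from the next two lemmas.

\begin{lemma}\label{lem-flow}
The process $\PP_P$ is not number rigid.
\end{lemma}

\begin{lemma}\label{lem-approx}
The operators $(\chi_W-P)K$ and $(1-K)P$ are HS.
\end{lemma}

\subsection{Proof of Lemma \ref{lem-flow}}
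Let $R_v$ be the minimum of $\sum_w Q_w(\theta_{w0},\theta_{w1})$, summed over $v$ and its descendants, among flows with $\theta_v=1$. By \eqref{Q} we have $R_v\asymp b^{|v|}$. For the upper bound, split the flow equally at each vertex and use $b<2$.

\subsubsection*{Finite subtrees}
Let $S$ be a finite set of vertices that contains the ancestors of its elements, and let $\Pi_S=\bigcup_{v\in S}\Pi_v$. Let $\partial S$ be the set of vertices outside $S$ whose parent is in $S$; if $S$ is empty, $\partial S$ is the root. Equip $\C^{\partial S}$ with the norm $\|\theta\|^2=\sum_uR_u|\theta_u|^2$. The restriction of $h_\theta$ to $\Pi_S$ is a linear function $J\theta$ of $(\theta_u)_{u\in\partial S}$. The least value of $\|h_\theta\|^2$ with these coordinates prescribed is $\|J\theta\|^2+\|\theta\|^2$. Hence
\[
\chi_{\Pi_S}P\chi_{\Pi_S}=J(1+J^*J)^{-1}J^*=L(1+L)^{-1},\qquad L=JJ^* .
\]
By Macchi's formula \cite{Ma}, the configuration in $\Pi_S$ has Janossy densities
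\begin{equation}\label{janossy}
j_S(x_1,\dots,x_m)=\det[L(x_i,x_k)]/\det(1+J^*J).
\end{equation}

Let $v\in S$ have both children in $\partial S$. Put $\Delta_v=R_{v0}+R_{v1}+Q_v(1,-1)$. Completing the square, we get, for some $t_v\in\C$,
\[
Q_v(\theta_{v0},\theta_{v1})+R_{v0}|\theta_{v0}|^2+R_{v1}|\theta_{v1}|^2=R_v|\theta_v|^2+\Delta_v|\theta_{v1}-t_v\theta_v|^2 .
\]
So removing $v$ from $S$ divides the determinant of the form $\|J\theta\|^2+\|\theta\|^2$ by $\Delta_v$. That determinant is $\det(1+J^*J)\prod_{u\in\partial S}R_u$. By induction,
\begin{equation}\label{gap}
\PP_P(\#_{\Pi_S}=0)=\prod_{v\in S}q_v,\qquad q_v=\frac{R_{v0}R_{v1}}{R_v\Delta_v}\le1 .
\end{equation}
Moreover, by \eqref{Q},
\begin{equation}\label{beta}
q_v\Big(\frac1{R_{v0}}+\frac1{R_{v1}}\Big)=\frac{\beta_v}{R_v},\qquad\text{where}\quad 1\le\beta_v^{-1}\le1+C(|v|+1)b^{-|v|}.
\end{equation}

\subsubsection*{Two moments}
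Call $u$ \emph{open} if the cells of its strict ancestors contain no particles. By \eqref{gap}, this has probability $\pi_u=\prod q_v$, the product being over those ancestors. Set
\[
Z_n=\sum_{|u|=n}\frac{\mathbf 1(u\text{ is open})}{R_u}.
\]
By \eqref{beta}, $\E Z_n=\sum_{|u|=n}\pi_u/R_u\asymp1$. Also by \eqref{beta}, the sum of $\pi_u/R_u$ over the descendants of any $v$ at a given level is at most $\pi_v/R_v$.

Two distinct vertices $u,u'$ of level $n$ with last common ancestor $w$ are both open with probability $\pi_u\pi_{u'}/(\pi_wq_w)$. Since $\pi_{w0}=\pi_{w1}=\pi_wq_w$, we obtain
\[
\E Z_n^2\le\sum_{|u|=n}\frac{\pi_u}{R_u^2}+2\sum_{|w|<n}\frac{\pi_wq_w}{R_{w0}R_{w1}}\lesssim\sum_{k\le n}b^{-k}\,\E Z_k\lesssim1 .
\]
A subsequence of $Z_n$ therefore converges weakly in $L^2(\PP_P)$ to some $Z\ge0$ with $\E Z>0$.

\subsubsection*{Inserting a particle}
Let $B$ be a closed disk in the interior of $\Pi_\varnothing$ that misses the segment $[c_0,c_1]$. For non-negative flows, $|h_\theta|\gtrsim\theta_\varnothing$ on $B$. Take $n\geq 1$ and $S=\{v:|v|<n\}$. Let $Y$ be a configuration in $\Pi_S\setminus B$ with $j_S(Y)>0$, and let $x\in B$. The numerators in \eqref{janossy} are Gram determinants, so
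\[
\frac{j_S(Y\cup\{x\})}{j_S(Y)}=\sup\big\{|J\theta(x)|^2:\ \|\theta\|\le1,\ J\theta=0\text{ on }Y\big\}.
\]
Take $\theta_u=\mathbf 1(u\text{ is open for }Y)/R_u$ for $|u|=n$. Then $\|\theta\|^2=\theta_\varnothing=Z_n(Y)$, and $J\theta$ vanishes on every cell that meets $Y$. The ratio is therefore $\gtrsim Z_n(Y)$.

Integrate over $x$ and $Y$, noting that $Z_n=0$ on $\{\#_B>0\}$. With $c>0$ independent of $n$, we get
\[
\PP_P(A\cap\{\#_B=1\})\ge c\,\E[Z_n\mathbf 1_A],\qquad A\in\F(\Pi_S\setminus B).
\]
By weak convergence and the monotone class theorem, the same inequality holds with $Z$ in place of $Z_n$, for all $A\in\F(B^c)$. If $\PP_P$ were rigid, we could take $A=\{\#_B=0\}$ up to a null set. Since $Z$ vanishes off this event, we would get $0\ge c\,\E Z$, a contradiction.\qed

\subsection{Proof of Lemma \ref{lem-approx}}
Note that $M_w\gtrsim b^{|w|}$ and $\kappa_w^{-1}\lesssim M_w$. For $v\ne\varnothing$, let $v^-$ be its parent, so that $s_v=8^{-|v|}r_{v^-}$.

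\subsubsection*{From functions to flows}
Let $f\in A^2(U',\omega')$ have norm at most $1$. Consider the circles
\[
\gamma_v=\{|\zeta-c_v|=4r_v\},\qquad\Gamma_v=\{|\zeta-c_v|=r_{v^-}/4\}.
\]
Disks of radius $r_v$ centred on $\gamma_v$ lie in $\Pi_v$. Disks of radius $r_{v^-}/8$ centred on $\Gamma_v$ lie in $\Pi_{v^-}$. By the mean value inequality, $|f|\lesssim(r_v\sqrt{\kappa_v})^{-1}$ on $\gamma_v$ and $|f|\lesssim(r_{v^-}\sqrt{\kappa_{v^-}})^{-1}$ on $\Gamma_v$. For the root, the last bound holds with the convention $r_{\varnothing^-}=8s_\varnothing$ and $\kappa_{\varnothing^-}=1$.

The numbers $\theta_v=\frac1{2\pi i}\oint_{\gamma_v}f\,d\zeta$ form a flow. Apply Cauchy's formula in the region bounded by $\Gamma_v$, $\gamma_{v0}$ and $\gamma_{v1}$. On each inner circle $\gamma_w$, replace $1/(z-\zeta)$ by $1/(z-c_w)$. For $z\in\Pi_v$ this gives
\[
|f(z)-h_\theta(z)|\lesssim\frac1{r_{v^-}\sqrt{\kappa_{v^-}}}+\sum_{w\in\{v0,v1\}}\frac{r_w}{\sqrt{\kappa_w}\,|z-c_w|^2}.
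\]
Since $\kappa_v\le\kappa_{v^-}\le 1$, the squared $L^2(\Pi_v,\mu)$-norm of the right side is
\[
\lesssim64^{-|v|}+\sum_{w\in\{v0,v1\}}M_we^{-2M_w}.
\]
This is summable over the tree. So the linear map $f\mapsto\chi_Wf-h_\theta$ is HS. In particular $h_\theta$ has finite norm, and $(\chi_W-P)K$ is HS.

\subsubsection*{From flows to functions}
It suffices to treat the subspace $\theta_\varnothing=0$, which has codimension one. Let $\|h_\theta\|\le1$, so that $|\theta_w|\lesssim1$ for all $w$. Put $f=\sum_w\theta_{w1}g_w$. By \eqref{gv},
\begin{equation}\label{tails}
\sum_w\|\chi_{\C\setminus D_w}g_w\|_{L^2(dV)}\lesssim\sum_we^{-M_w}<\infty .
\end{equation}
A compact subset of $U'$ meets only finitely many $D_w$, so $f$ is holomorphic in $U'$.

Let $z\in\Pi_v$. The disks containing $z$ are those of $v$ and its ancestors. Their terms in $f$ telescope to $h_\theta(z)+\sum_u\theta_u/(z-c_u)$. Here $u$ runs over the $|v|$ siblings of the non-root vertices on the path to $v$, and each has $|z-c_u|\ge r_{v^-}/2$. Hence, everywhere on $U'$,
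\[
|f-h_\theta|\lesssim\sum_w\chi_{\C\setminus D_w}|g_w|+\sum_{v\ne\varnothing}\frac{|v|}{r_{v^-}}\chi_{\Pi_v}.
\]
The first sum lies in $L^2(\mu)$ by \eqref{tails}. The second has squared norm $\lesssim\sum_v|v|^264^{-|v|}<\infty$. So $f\in A^2(U',\omega')$, and the map $h_\theta\mapsto f-h_\theta$ is HS. Therefore $(1-K)P$ is HS.\qed

\section{Proof of Theorem \ref{thm-class}(b) and (c)}\label{sec-weights}

\subsection{Weights that exclude unwanted functions}
Let $\OO(U)$ be the space of holomorphic functions on a domain $U\subset\C^d$, with the topology of locally uniform convergence.

\begin{lemma}\label{lem-force}
Let $k:U\to[1,\infty)$ be continuous. Let $\mathcal G\subset\OO(U)$ be a closed subspace containing every $f\in\OO(U)$ with $|f|\le k$. Then there is a Borel function $\eta\ge0$ such that $\int k^2\eta\,dV<\infty$ and every $f\in\OO(U)$ with $\int|f|^2\eta\,dV<\infty$ lies in $\mathcal G$.
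\end{lemma}

\begin{proof}
By the Hahn--Banach theorem and separability, $\mathcal G$ is the common kernel of a sequence of continuous functionals $\lambda_j$. List each of them infinitely often. For every $j$ there is a compact $C_j\subset U$ with
\[
|\lambda_j(f)|\le2^{-j}\max_{C_j}|f|/k,\qquad f\in\OO(U).
\]
Indeed, otherwise Montel's theorem would give an $f$ with $|f|\le k$ and $|\lambda_j(f)|\ge2^{-j}$. So $\lambda_j$ is represented by a complex measure $\nu_j$ on $C_j$ with $\int k\,d|\nu_j|\le2^{-j}$.

Convolve $\nu_j$ with a narrow radial mollifier. By the mean value property, we obtain $\lambda_j(f)=\int fu_j\,dV$, with $u_j\in C_c^\infty(U)$ and $\int k|u_j|\,dV\le2^{1-j}$. Put $\eta=\sum_j|u_j|/k$, redefined as zero on the null set where the sum diverges. Then $\int k^2\eta\,dV<\infty$, and the Cauchy--Schwarz inequality gives $|\lambda_j(f)|^2\le2^{1-j}\int|f|^2\eta\,dV$. If this integral is finite, every functional in the list vanishes at $f$.
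\end{proof}

If $H^\infty(U)=\C$, apply the lemma with $k=1$ and $\mathcal G=\C$. The weight $\omega=\eta+e^{-|z|^2}$ then has $A^2(U,\omega)=\C$. This proves Theorem \ref{thm-class}(c).

\subsection{Planar domains with uncountable complement}
Let $F=\C\setminus U$ be uncountable. If $H^\infty(U)\ne\C$, apply \eqref{bfq} to any integrable weight. So assume $H^\infty(U)=\C$.

We recall three classical consequences of this assumption. First, $F$ has zero area, since the Cauchy transform of area measure on a compact set is bounded. Second, $F$ is totally disconnected, by the Riemann mapping theorem. Hence each point of $F$ is surrounded by arbitrarily small polygonal Jordan curves in $U$. Third, if $f\in\OO(U)$ is bounded inside such a curve, then it extends holomorphically to the whole interior. Indeed, $f$ minus its Cauchy integral over the curve continues to a bounded holomorphic function on $U$ that vanishes at infinity, and is therefore zero.

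The set $F$ contains a non-empty perfect set. Choose $c_\varnothing$ in it and let $s_\varnothing=1$. Recursively, choose $c_{v1}\ne c_v$ in the perfect set, so close to $c_v$ that $M_\varnothing\ge3$ and $M_v\ge bM_{v^-}$ for $v\ne\varnothing$. With $\kappa_v=b^{|v|}/M_v$ we obtain a Cantor scheme with $F'\subset F$, that is, $U\subset U'$.

Let $k(z)^2=1+K_{\omega'}(z,z)$, a continuous function on $U'$, and let $\mathcal G=\OO(U')|_U$. This subspace is closed in $\OO(U)$, by the maximum principle on the small curves. It contains every $f\in\OO(U)$ with $|f|\le k$, by the third fact above. Take $\eta$ from Lemma \ref{lem-force}, extend it by zero to $U'$, and put $\omega=\omega'+\eta$. This is a weight on both $U$ and $U'$. Every $f\in A^2(U',\omega')$ satisfies $|f|\le k\|f\|_{\omega'}$. Hence, as sets,
\[
A^2(U,\omega)=A^2(U',\omega)=A^2(U',\omega')=:H .
\]

The processes on $U'$ with weights $\omega$ and $\omega'$ are those of the projections $K_1$ and $K_2$ of $L^2(U',dV)$ onto $\sqrt\omega\,H$ and $\sqrt{\omega'}\,H$. For $f\in H$,
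\[
|(\sqrt\omega-\sqrt{\omega'})f|\le k\sqrt\eta\,\|f\|_{\omega'}\le k\sqrt\eta\,\|f\|_\omega .
\]
So $(1-K_1)K_2$ and $(1-K_2)K_1$ are HS, and therefore $K_1-K_2$ is HS. By Propositions \ref{prop-stab} and \ref{prop-scheme}, the process of $A^2(U',\omega)$ is not rigid. By Theorem \ref{thm-dich} it is Palm equivalent. As $U'\setminus U$ has zero area, it is also the process of $A^2(U,\omega)$.

\subsection{Pseudoconvex domains in dimension $d\ge2$}
We concentrate the weight near a closed complex curve that carries bounded holomorphic functions. The unit disk admits a proper holomorphic embedding in $\C^2$ \cite{St}, and hence in $\C^d$. Translate it so that it meets $U$, and let $D\subset\D$ be a component of the preimage of $U$. We obtain a proper holomorphic embedding $\iota:D\to U$.

Let $(e_j)$ be an orthonormal basis of the unweighted space $A^2(D)$. Holomorphic functions with values in a Banach space extend from a closed submanifold of a Stein manifold to the whole manifold \cite{Bun}. So there is a holomorphic map $(f_j):U\to\ell^2$ with $f_j\circ\iota=e_j$. Choose a continuous $\omega_0>0$ on $U$ with
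\begin{equation}\label{small}
\sum_j\int_U|f_j|^2\omega_0\,dV<\infty .
\end{equation}

The normal bundle of $\iota(D)$ is a complex vector bundle over an open Riemann surface, so it is trivial. Hence there is a diffeomorphism $\Psi$ from $D\times\{t\in\C^{d-1}:|t|<1\}$ onto an open subset of $U$, with $\Psi(\zeta,0)=\iota(\zeta)$. For a continuous function $\delta:D\to(0,1)$, let $W=\Psi(\{|t|<\delta(\zeta)\})$, and let $\varrho:W\to D$ be the projection. Off $W$ put $\omega=\omega_0$. On $W$, let $d\mu=\omega\,dV$ be the image under $\Psi$ of area measure in $\zeta$ times the uniform probability measure on $\{|t|<\delta(\zeta)\}$.

Fix a continuous exhaustion function $u$ of $U$. Point evaluations on $A^2(U,\omega_0)$ depend continuously on the point, in norm. We can therefore take $\delta$ so small that, for all $x\in W$ and $f\in A^2(U,\omega_0)$,
\begin{equation}\label{thin}
\omega(x)\ge\omega_0(x),\qquad|f(x)-f(\iota\varrho x)|\le\|f\|_{\omega_0},\qquad|u(x)-u(\iota\varrho x)|\le1 .
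\end{equation}
Since $\mu(W)=V(D)<\infty$, the function $\omega$ is a weight. By the last condition, a subset of $W$ is relatively compact in $U$ if and only if its projection is relatively compact in $D$.

Let $P$ be the projection onto $\{\chi_W\cdot h\circ\varrho:h\in A^2(D)\}$, an isometric copy of $A^2(D)$. It is locally trace class. A sample of $\PP_P$ is a sample of the Bergman process of $D$, with an independent uniform point chosen in the fibre over each particle. The Bergman process of the bounded domain $D$ is not rigid, by \eqref{bfq} and Theorem \ref{thm-dich}(iii). Independent marks give no further information, so $\PP_P$ is not rigid either.

By \eqref{thin}, the map $Sf=\chi_W(f-f\circ\iota\circ\varrho)$ is HS from $A^2(U,\omega_0)$ to $L^2(\mu)$. Since $\omega\ge\omega_0$, it is also HS on $A^2(U,\omega)$. For $f\in A^2(U,\omega)$ it follows that $f\circ\iota\in A^2(D)$. Thus $(\chi_W-P)K_\omega=(\chi_W-P)SK_\omega$ is HS. Conversely,
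\[
f_j-\chi_W\cdot e_j\circ\varrho=\chi_{W^c}f_j+Sf_j,
\]
and by \eqref{small} these differences have square-summable norms in $L^2(\mu)$. So $f_j\in A^2(U,\omega)$, and $(1-K_\omega)P$ is HS. By Corollary \ref{cor-summand}, $\PP_{K_\omega}$ is not rigid, and by Theorem \ref{thm-dich} it is Palm equivalent. This completes the proof of Theorem \ref{thm-class}.\qed

\end{document}
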